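# Multi-Species Asymmetric Exclusion Process with Overtaking in Parallel Update

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $p$-species asymmetric simple exclusion process (ASEP) with overtaking is studied in a parallel updating scheme. All particles choose their moves simultaneously, and a particle which is overtaken loses its own move. Using the Matrix Product Ansatz (MPA), we obtain the exact stationary state of the open chain for any length, any hopping and injection probabilities, and the whole one-parameter family of extraction probabilities allowed by the algebra. For this scheme and for both ordered sequential schemes we derive the currents at finite size, the bulk state in every phase, the law of the shock position, and the joint large deviation functional of all density profiles. On a ring we also solve a parallel scheme of finite range, and show that rules with at most one exchange per site cannot have finite-range stationary weights.

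## 1 Introduction

Driven lattice gases on a chain are among the few systems whose nonequilibrium stationary states can be found exactly. The standard example is the ASEP with open boundaries, solved by Derrida et al with the MPA [1] (see [2] for a review). In discrete time the stationary state depends on the order in which the sites are updated [3]. Parallel updating is the usual choice in traffic models, and it is also the hardest to treat.

For one species, the open chain in parallel updating was solved by Evans, Rajewsky and Speer [4] and by de Gier and Nienhuis [5]. Woelki and Schreckenberg [6] rewrote the solution as a pair-factorized weight times a matrix product. Rings with a single defect have also been solved [6,7]. Evans [8] treated a ring on which each particle has its own speed, but his particles cannot overtake.

Overtaking among any number of species was introduced by Karimipour [9] in continuous time. Khorrami and Karimipour [10] found the phase diagram and mean densities of that model from the singularities of a generating function. Recent work on its hydrodynamics [11] and sorting time [12] also concerns continuous time.

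Fouladvand and Jafarpour [13] carried the model over to ordered sequential updating. They derived its quadratic algebra and computed the observables on the line where the stationary state is uncorrelated. They left two problems open: the correlated states away from this line, and parallel updating. To our knowledge, no open chain with several overtaking species has since been solved in parallel updating.

Here we treat both problems, keeping the overtaking and extraction probabilities of [13]. The main result is the stationary state (11) of the parallel scheme. We then analyse it together with the ordered schemes, up to the large deviations of the density profiles.

Section 2 defines the model and establishes its stationary state. Section 3 relates it to the ordered schemes and gives the currents. The thermodynamic limit is taken in section 4, and large deviations are obtained in section 5. Section 6 deals with the ring, and section 7 compares the results with earlier ones.

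## 2 The Model

### 2.1 $p$-species ASEP in parallel updating

Each of the sites $1,\dots,L$ is empty (state $0$) or holds a particle of species $i\in\{1,\dots,p\}$. The hopping probabilities are $0<v_1<\dots<v_p<1$. The injection probabilities $\alpha_i>0$ are arbitrary, with $\alpha=\sum_i\alpha_i<1$. We put

$$t_i=\frac{v_i}{1-v_i},\qquad a=\frac{\alpha}{1-\alpha},\qquad d_i=\frac{\alpha_i}{\alpha}.\tag{1}$$

As in [13], the probability that $i$ passes $j$ and the extraction probability of $i$ are

$$f_{ij}=\frac{(v_i-v_j)_+}{1-v_j}=\frac{(t_i-t_j)_+}{1+t_i},\qquad 
\beta_i=(1+\gamma)v_i-\gamma=\frac{t_i-\gamma}{1+t_i}.\tag{2}$$

We allow $-1<\gamma<t_1$, which is the full range in which $0<\beta_i<1$. The uncorrelated line of [13] is $\gamma=a$.

A *cluster* is a maximal run of occupied sites and a *gap* is a maximal run of holes. In each time-step the following choices are made simultaneously and independently, from the configuration at the start of the step.

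* Each particle, say of species $i$, tries to pass the particles ahead of it in its cluster, one after another. It passes one of species $j$ with probability $f_{ij}$ and stops at the first failure.
* A particle with no failure, in particular the front particle, goes on into the empty site with probability $v_i$. If the cluster ends at site $L$, it leaves the chain with probability $\beta_i$ instead.
* If site 1 is empty, it receives a particle of species $i$ with probability $\alpha_i$.

Any parallel scheme with overtaking needs a rule for conflicts. Ours is that *an overtaken particle steps back one site and loses its own move*. Thus the rear particle of a cluster makes its move, so does the first particle which it did not pass, and so on.

No particle enters a hole created in the same step. For $p=1$ this is the usual parallel ASEP with arbitrary $\alpha,\beta\in(0,1)$. When all probabilities are small it tends to the model of [9]. The empty chain is reached from any configuration in a fixed number of steps with probability bounded below, so the stationary state is unique.

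**Remark.** Sections 2–4 also cover infinitely many species. Then $d$ is a probability distribution of speeds with compact support in $(0,1)$, and $t_1$ corresponds to the lower edge of the support. Sums become integrals and weights become densities.

### 2.2 Matrix Product Ansatz for the parallel scheme

On finite linear combinations of $|0\rangle,|1\rangle,\dots$ define

$$E|n\rangle=|n+1\rangle,\qquad Y|n+1\rangle=|n\rangle,\qquad Y|0\rangle=\gamma|0\rangle,$$

so that $YE=1$. Take $|V\rangle=|0\rangle$ and $\langle W|n\rangle=a^{-n}$. The inverse $R_i=(t_i-Y)^{-1}$ exists and is given by

$$R_i|n\rangle=\sum_{k=1}^n t_i^{-(n-k+1)}|k\rangle+\frac{t_i^{-n}}{t_i-\gamma}|0\rangle .\tag{3}$$

With $c_i=d_i(1+t_i)$, set

$$D_i=c_iR_i,\qquad \hat D_i=D_i-d_i=d_i(1+Y)R_i,\qquad \hat E=E+1=(1+Y)E.\tag{4}$$

This is a variant of the shift representation of [9,10]. Every matrix element is a finite sum, so no analytic continuation is needed. The entries of $E,\hat E,D_i,\hat D_i$ are nonnegative and nondecreasing in $\gamma$.

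From (4) and $t_iR_iE=E+R_i$ we obtain

$$D_i\hat E=(1+t_i)\hat D_iE,\tag{5}$$

$$t_i\hat D_iE=d_iE+D_i,\tag{6}$$

$$E\hat D_i+t_i\hat D_iE=\hat ED_i.\tag{7}$$

The one-species forms of these identities appear in [4,6].

The operators $D_i,\hat D_j$ all commute, and $D_i\hat D_j/(1+t_i)$ is symmetric in $i,j$. By (2) we have $f_{ij}(1+t_i)+(1-f_{ji})(1+t_j)=1+t_i$. Hence

$$f_{ij}D_i\hat D_j+(1-f_{ji})D_j\hat D_i=\hat D_jD_i.\tag{8}$$

At the boundaries,

$$\langle W|E=a^{-1}\langle W|=(1-\alpha)\langle W|\hat E,\tag{9}$$

$$D_i|V\rangle=\frac{d_i}{\beta_i}|V\rangle,\qquad \hat D_i|V\rangle=(1-\beta_i)D_i|V\rangle.\tag{10}$$

*The stationary probability of a configuration $\tau$ in parallel updating is proportional to $\langle W|\mathcal X(\tau)|V\rangle$, where the product $\mathcal X(\tau)$ is formed from left to right by the substitutions*

$$\text{cluster }i_1i_2\cdots i_n\ \longmapsto\ D_{i_1}\hat D_{i_2}\cdots\hat D_{i_n},\qquad 
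\text{gap of $m$ holes}\ \longmapsto\ E^{m-1}\hat E.\tag{11}$$

To prove this, we carry out the passings of one time-step first, and its hops, injection and extraction afterwards. This is legitimate because passing does not change the set of occupied sites.

**(i) Passing.** Within a cluster, the conflict rule has the same law as a sweep over the bonds from rear to front which exchanges $ij\to ji$ with probability $f_{ij}$. The left side of (8) is the total weight arriving in the state $ji$ when one bond is treated. So each bond moves the unhatted operator forward by one place. After the sweep, every cluster is represented by $\hat D_{i_1}\cdots\hat D_{i_{n-1}}D_{i_n}$.

**(ii) Removing the hats of the gaps.** Since $E$ and $\hat E$ commute, we may put $\hat E$ first in each gap. Apply (5) to each cluster followed by a gap, (9) to a gap starting at site 1, and (10) to a cluster ending at site $L$. The weight of a configuration $\sigma$ after passing becomes

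$$\frac{\langle W|\mathcal X_0(\sigma)|V\rangle}{P_0(\sigma)}.\tag{12}$$

Here $\mathcal X_0$ has $E$ for every hole and $\hat D_i$ for every particle. The denominator has a factor $1-v_i$ for each pair $i0$, a factor $1-\alpha$ if site 1 is empty, and a factor $1-\beta_i$ if site $L$ holds $i$. It is therefore the probability that no hop, injection or extraction takes place.

**(iii) Hopping.** These events are independent. A given set of them occurs with probability $P_0(\sigma)$ times the product of their odds. The odds are $t_i$ for a hop, $\alpha_i/(1-\alpha)=ad_i$ for an injection, and $\beta_i/(1-\beta_i)$ for an extraction. Thus $P_0$ cancels against (12).

Now fix the final configuration $\tau$. Each pair $0i$ in it may or may not come from a hop. A particle at site 1 may or may not have been injected, and a hole at site $L$ may or may not come from an extraction. These alternatives concern disjoint sites and list every predecessor once. Summing over them replaces the corresponding factors of $\mathcal X_0(\tau)$ by

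$$E\hat D_i+t_i\hat D_iE=\hat ED_i,\qquad \langle W|(\hat D_i+ad_iE)=\langle W|D_i,$$

$$\Big(E+\sum_i\frac{\beta_i}{1-\beta_i}\hat D_i\Big)|V\rangle=\hat E|V\rangle .$$

Every cluster now begins with $D$ and every gap ends with $\hat E$. We have recovered (11), which proves stationarity.

## 3 Mapping of the Parallel Scheme onto the Ordered Sequential Schemes

Relations (5) and (7)–(10) give the algebra (24)–(32) of [13]. It is shown there that this algebra makes the matrix product in $E,D_i$ stationary for backward updating, and the one in $\hat E,\hat D_i$ stationary for forward updating. Both are normalized by

$$Z_L=\langle W|C^L|V\rangle,\qquad C=E+\sum_iD_i=\hat E+\sum_i\hat D_i .$$

Counting extractions or injections with (9) and (10) gives the current $d_iZ_{L-1}/Z_L$ of species $i$ in either scheme.

In the parallel scheme, step (iii) describes the pair $(\sigma,\tau)$ as an unrestricted sequence of *blocks* $b$:

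| block $b$ | length $\lvert b\rvert$ | operator $X_b$ |
|---|---|---|
| resting hole | 1 | $E$ |
| resting particle $i$ | 1 | $\hat D_i$ |
| hop $i0\to0i$ | 2 | $t_i\hat D_iE=d_iE+D_i$ |

In addition there may be an injection block at site 1 and an extraction block at site $L$. Each of these has length 1 and scalar weight $d_i$. For the ordered schemes we regard each site as a resting block, with the operator given above.

The resting operators of the parallel scheme sum to $C-1$, and the hop operators sum to $C$. Since $1-z(C-1)-z^2C=(1+z)(1-zC)$, the normalization of (11) has the generating function

$$(1+z)^2\langle W|\big[1-z(C-1)-z^2C\big]^{-1}|V\rangle=(1+z)\sum_LZ_Lz^L .$$

To count sequences which start with an injection of $i$, we replace one factor $1+z$ by $d_iz$. For every $L\geq1$ we find

$$Z_L^{\parallel}=Z_L+Z_{L-1},\qquad J_i^{\parallel}=\frac{d_iZ_{L-1}}{Z_L+Z_{L-1}}.\tag{13}$$

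It remains to compute $Z_L$. Let

$$\Phi(w)=\frac1w+\sum_i\frac{c_i}{t_i-w},\tag{14}$$

and let $u=z+\cdots$ be the power series which solves $z\Phi(u)=1$. Using $R_iY(1-uE)=(t_i-u)R_i-1$, we have

$$1-zC=\frac zu\Big[1-u\sum_i\frac{c_i}{t_i-u}R_iY\Big](1-uE).$$

Inverting the two factors and letting them act on $\langle W|$ and $|V\rangle$ gives

$$\sum_LZ_Lz^L=\frac uz\,A\,B,\qquad A=\frac1{1-u/a},\qquad 
B=\Big[1-u\gamma\sum_i\frac{c_i}{(t_i-u)(t_i-\gamma)}\Big]^{-1}.\tag{15}$$

This is the discrete-time counterpart of the generating function of [10].

## 4 Thermodynamic Limit and Infinite-Species Limit

### 4.1 Random walk representation

The function $\Phi$ is strictly convex on $(0,t_1)$. Extend it to $t_1$ by its limit, and let $w_c\in(0,t_1]$ be the point where it is smallest. Define

$$w_-=\min(a,w_c),\qquad w_+=\max(\gamma,w_c),\qquad \Lambda=\max\{\Phi(w_-),\Phi(w_+)\}.$$

Suppose first that $\gamma\geq0$. Then $R_i=\sum_{s\ge0} t_i^{-s-1}Y^s$, so in all three schemes

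$$X_b=\kappa_b(-1)E+\sum_{s\geq0}\kappa_b(s)Y^s,\qquad \kappa_b(s)\geq0 .$$

We write $X_b(w)=\sum_{s\geq-1}\kappa_b(s)w^s$, which amounts to setting $E=1/w$ and $Y=w$.

Choose one term $s_k$ from each of the blocks $b_1,\dots,b_n$. Put $S_k=s_1+\dots+s_k$ and $M=\min_{0\leq k\leq n}S_k$, with $S_0=0$. By $YE=1$ the resulting monomial reduces to $E^{-M}Y^{S_n-M}$. Hence the weight of the sequence is

$$\Omega=\langle W|X_{b_1}\cdots X_{b_n}|V\rangle=\sum_{s_1,\dots,s_n}a^{M}\gamma^{S_n-M}\prod_k\kappa_{b_k}(s_k),\tag{16}$$

where $0^0=1$. For one species in continuous time, walks weighted by their minimum are used in [14], and the splitting at the minimum is used in [15].

We have $a^M\gamma^{S_n-M}\leq w_-^Mw_+^{S_n-M}$. Splitting the walk at its first minimum therefore gives

$$\Omega\leq\sum_{k=0}^n\ \prod_{l\leq k}X_{b_l}(w_-)\prod_{l>k}X_{b_l}(w_+).\tag{17}$$

The weights increase with $\gamma$, so (17) also holds for $\gamma<0$.

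We also need the lower bound

$$\liminf_{L\to\infty} Z_L^{1/L}\geq\Lambda.\tag{18}$$

The series $u$ has nonnegative coefficients, because $u=z[1+u\sum_ic_i/(t_i-u)]$. So for $\gamma\geq0$ the three factors in (15) have nonnegative coefficients and constant term 1. The coefficients of $A$, and of $B$ if $\gamma>0$, are positive renewal sequences and hence supermultiplicative. By Fekete's lemma their $L$-th roots tend to the inverse radii of convergence.

At any $z>0$ where $u$ converges we have $z\Phi(u)=1$. Also $u\leq w_c$ there, since $u$ increases with $z$. Convergence of $A$ requires $u<a$, and hence $z\leq1/\Phi(w_-)$. If $\gamma>w_c$, the identity

$$B^{-1}=u\gamma\,\frac{\Phi(u)-\Phi(\gamma)}{\gamma-u}$$

shows that convergence of $B$ requires $z<1/\Phi(\gamma)$. If $\gamma\leq w_c$, then $\Lambda=\Phi(w_-)$. This proves (18) for $\gamma\geq0$.

For $\gamma<0$, keep only those terms of $\langle W|C^{L-1}E|0\rangle$ which never return to $|0\rangle$. By (3) they sum to $a^{-1}Z_{L-1}|_{\gamma=0}$, and (18) follows again.

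### 4.2 Phases and bulk states

The numbers

$$q_w(b)=X_b(w)\,\Phi(w)^{-|b|}$$

sum to one. In the parallel scheme this is the identity $(\Phi-1)/\Phi+\Phi/\Phi^2=1$. Let $\mu_w$ be the translation invariant state made of independent blocks with law $q_w$. It is a product state in the ordered schemes and is correlated in the parallel scheme.

*Let $g$ be a bounded local function of the blocks, $g_r$ its translate to site $r$, and $\varphi$ a Lipschitz function on $[0,1]$. In all three schemes,*

$$\frac1L\sum_r\varphi(r/L)\,g_r\ \longrightarrow\ \mu_{w_-}(g)\int_0^\xi\varphi+\mu_{w_+}(g)\int_\xi^1\varphi\tag{19}$$

*in distribution, where $\xi$ is given by the following table.*

| phase | condition | $\xi$ | bulk state |
|---|---|---|---|
| low density | $\Phi(w_-)>\Phi(w_+)$ | $1$ | $\mu_a$ |
| high density | $\Phi(w_-)<\Phi(w_+)$ | $0$ | $\mu_\gamma$ |
| maximal current | $\gamma\leq w_c\leq a$ | immaterial | $\mu_{w_c}$ |
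| coexistence | $a<w_c<\gamma$, $\Phi(a)=\Phi(\gamma)$ | uniform on $[0,1]$ | $\mu_a$, then $\mu_\gamma$ |

To prove this, fix the boundary blocks, if any, and let $L'\geq L-2$ be the remaining length. Consider a term of (17) whose first part covers $y$ sites. It equals $\Phi(w_-)^y\Phi(w_+)^{L'-y}$ times the probability of drawing the two parts independently from $q_{w_-}$ and $q_{w_+}$.

Changing one block changes $\sum_r\varphi(r/L)g_r$ by $O(1)$, even if the later blocks are shifted by a site. We may therefore use the bounded difference inequality for the fluctuations and the renewal theorem for the mean. They show that a fixed deviation from (19), with $\xi=y/L$, has exponentially small probability, uniformly in $y$.

By (18), the prefactor divided by the normalization is at most $e^{o(L)}$, so such deviations remain negligible. If $\Phi(w_-)\neq\Phi(w_+)$, this ratio is itself exponentially small unless $y/L$ is near the stated end of the chain. This settles the first three rows.

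At coexistence we have $w_-=a$ and $w_+=\gamma$. By (16), the total weight of walks whose first minimum lies at site $y$ is exactly $\Lambda^{L'}\ell_y\,\ell'_{L'-y}$. Here $\ell_y$ is the probability that the walk with block and step law $\kappa_b(s)a^s\Lambda^{-|b|}$ has a strict descending ladder point at length $y$. Similarly $\ell'$ refers to weak ascending ladder points of the walk with $\gamma$ in place of $a$, read from the right.

Differentiating $\sum_bq_w(b)=1$ shows that the mean step has the sign of $\Phi'(w)$. It is negative at $a$ and positive at $\gamma$, so both kinds of ladder interval have finite mean. Both can equal 1. By the renewal theorem $\ell_y$ and $\ell'_y$ have positive limits. Hence $y/L$ becomes uniform, which completes the proof of (19).

Summing (17) also gives $Z_L^{1/L}\to\Lambda$. The total parallel current is the mean number of hop blocks per bond, so by (19) it tends to $1/(1+\Lambda)$. Then (13) yields

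$$Z_{L-1}/Z_L\to J:=1/\Lambda .$$

The currents, and the densities in the bulk state $\mu_w$, are

$$J_i^{\leftarrow}=J_i^{\rightarrow}=d_iJ,\qquad J_i^{\parallel}=\frac{d_iJ}{1+J},\tag{20}$$

$$\rho_i^{\leftarrow}=\frac{Jc_i}{t_i-w},\qquad 
\rho_i^{\rightarrow}=\rho_i^{\leftarrow}-d_iJ,\qquad 
\rho_i^{\parallel}=\rho_i^{\leftarrow}-J_i^{\parallel}\sum_j\rho_j^{\leftarrow}.\tag{21}$$

For the last formula, add the probabilities of the two blocks containing $i$ and divide by the mean block length $1+J$.

**Remark.** For finite $p$ we have $w_c<t_1$, and all three phases occur. For a continuous distribution of speeds, $w_c=t_1$ exactly when

$$\sum_i\frac{c_i}{(t_i-t_1)^2}\leq\frac1{t_1^2},$$

with the sum read as an integral. The high density phase is then absent. Thus the two-phase regime found in [10] persists in parallel updating.

## 5 Large Deviations of the Density Profiles

In this section $p$ is finite. The *profile* of a block sequence records, for each type $b$, a mass $1/L$ at $r/L$ whenever such a block starts at site $r$. Limiting profiles are densities $m_b(x)\geq0$ with $\sum_b|b|m_b=1$. In the ordered schemes they are the densities of holes and species. In the parallel scheme, $\rho_i$ is the sum of the two $m_b$ which contain $i$.

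Define

$$H(m)=-\int_0^1\sum_bm_b\log\frac{m_b}{\sum_{b'}m_{b'}}\,dx,\qquad 
F(m,w)=\int_0^1\sum_bm_b(x)\log X_b(w(x))\,dx .$$

*In all three schemes, and for all $a>0$ and $-1<\gamma<t_1$, the profile obeys a large deviation principle in the weak topology, with speed $L$ and rate*

$$I(m)=\log\Lambda-H(m)-G(m),\tag{22}$$

$$G(m)=\begin{cases}\displaystyle\max_{0\leq y\leq1}F\big(m,\ a\mathbf 1_{[0,y]}+\gamma\mathbf 1_{(y,1]}\big),&a\leq\gamma,\\[2mm] \displaystyle\inf_wF(m,w),&a>\gamma .\end{cases}$$

*The infimum is over nonincreasing functions $w:[0,1]\to[\gamma,a]\cap(0,t_1)$.*

The rate for the densities $\rho_i$ alone is the minimum of $I$ over compatible $m$. Formula (22) extends the functional of Derrida, Lebowitz and Speer [16] to any number of overtaking species.

By Stirling's formula on short intervals, $H(m)$ is the exponential growth rate of the number of sequences whose profile is near $m$. The profiles lie in a compact set. Also $F(\cdot,w)$ is continuous at limiting profiles, uniformly over monotone $w$ with values in a compact part of $(0,t_1)$. It therefore suffices to estimate the weights $\Omega$.

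**The case $a\leq\gamma$.** Here $a^M\gamma^{S_n-M}=\max_ka^{S_k}\gamma^{S_n-S_k}$. By (16), $\Omega$ lies between the maximum and the sum over $k$ of $\prod_{l\leq k}X_{b_l}(a)\prod_{l>k}X_{b_l}(\gamma)$. This gives (22).

**The case $a>\gamma$: upper bound.** Take $w_0\geq w_1\geq\dots\geq w_{n+1}$ in $[\gamma,a]\cap(0,t_1)$, and put $\lambda_k=\log(w_k/w_{k+1})\geq0$. Summation by parts gives

$$w_0^{M}\,w_{n+1}^{S_n-M}=\prod_{k=1}^nw_k^{s_k}\ \exp\Big[-\sum_{k=0}^n\lambda_k(S_k-M)\Big].\tag{23}$$

The weights increase when $a$ is lowered to $w_0$ and $\gamma$ is raised to $w_{n+1}$. Hence $\Omega\leq\prod_kX_{b_k}(w_k)$, which gives the upper bound.

**The case $a>\gamma$: lower bound.** Fix a small $\epsilon>0$ and take a sequence whose profile is near $m$. Delete its last $O(\epsilon L)$ blocks and insert $O(\epsilon L)$ resting blocks at regular intervals, so that:

* species 1 fills a fraction at least $\epsilon$ of every initial segment, in resting blocks;
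* resting holes fill a fraction at least $\epsilon$ of every final segment;
* the length is $L-K$, where $K=\lceil\epsilon L\rceil$.

Call the result $b_1,\dots,b_n$, and append $K$ resting holes. The whole operation is at most $e^{O(\epsilon L)}$-to-one and changes the profile by $O(\epsilon)$.

The mean step of a block at parameter $w$ is $wX_b'(w)/X_b(w)\geq-1$. For a resting particle of species 1 it is at least $w/(t_1-w)$. As $w\to0$, it tends to $-1$ for a hole and is at most $O(w)$ for every block. We can therefore take $\delta$ to be a fixed small multiple of $\epsilon$ such that every initial segment has positive mean at $w=t_1-\delta$, and every final segment has negative mean at $w=\delta$.

Set $w_0=\min(a,t_1-\delta)$ and $w_{n+1}=\max(\gamma,\delta)$. Choose the nonincreasing values $w_1,\dots,w_n$ between them so as to minimize $\sum_k\log X_{b_k}(w_k)$. Give the steps independent laws proportional to $\kappa_{b_k}(s)w_k^s$, and let $\bar S_k$ be the mean of $S_k$.

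The $\lambda_k$ range over a simplex, and the derivative of the minimized sum with respect to $\lambda_k$ is $\bar S_k$. Thus $\lambda_k>0$ only where $\bar S_k$ is minimal. If $w_0<a$, then $\lambda_0>0$, since otherwise the first $k$ with $\lambda_k>0$ would have $\bar S_k>0=\bar S_0$. In the same way $\lambda_n>0$ if $w_{n+1}>\gamma$.

For fixed $\epsilon$ the steps have bounded variances. By Kolmogorov's inequality, $\max_k|S_k-\bar S_k|=O(\sqrt L)$ with probability at least $1/2$. On this event the exponent in (23) is $O(\sqrt L)$. Moreover $M=O(\sqrt L)$ if $w_0\neq a$, and $S_n-M=O(\sqrt L)$ if $w_{n+1}\neq\gamma$.

Give each appended hole the step $-1$. If $\gamma>0$, then $w_{n+1}=\gamma$ for small $\epsilon$, and these steps change the summand of (16) by a factor $e^{O(\epsilon L)}$. If $\gamma\leq0$, they make the walk end at a strict minimum. The corresponding term of the matrix product never returns to $|0\rangle$, and its boundary factor is $a^{S_n-K}$ for any $\gamma$.

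In both cases the new sequence has weight at least $e^{-O(\epsilon L)}\prod_kX_{b_k}(w_k)$. Each inserted or deleted block has $|\log X_b|=O(\log(1/\epsilon))$ on $[\delta,t_1-\delta]$. The logarithm of the weight is therefore at least $L\,[G(m)-O(\epsilon\log(1/\epsilon))]$. Letting $\epsilon\to0$ proves (22).

## 6 $p$-Species ASEP with Parallel Updating on a Ring

### 6.1 Two solvable rules

*On a ring with at least one hole, the rule of section 2 has the stationary weight $\prod(1+t_i)$, the product being over the rear particles of the clusters.*

The proof is the scalar form of (i)–(iii). Passing transfers each factor to the front particle. There it cancels the probability $1-v_i$ of not hopping. Summing over predecessors then restores a factor $1+t_i$ for each pair $0i$.

On a ring one can also solve a rule of finite range. Put $t_0=0$, so that $f_{i0}=v_i$, and call a neighbouring pair $ij$ with $i>j\geq0$ a *descent*. Let every descent fire independently with probability $f_{ij}$, and reverse the contents of each maximal string of fired bonds. Such a string has at most $p+1$ sites. This way of resolving conflicts is the random Ungar move studied on permutations by Defant and Li [17].

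*This rule has the stationary weight*

$$P(\tau)\propto\prod_{\text{descents }ij}\frac{1+t_i}{1+t_j}.\tag{24}$$

Indeed, (24) is the inverse of the probability that no bond fires. Multiplying it by the probability of a given fired set leaves the product of the odds $(t_i-t_j)/(1+t_j)$ over that set. Reversal turns the fired descents into ascents with the same unordered pairs.

Conversely, each set of ascents of the final configuration determines exactly one predecessor with that fired set. The total incoming weight is thus the product of $(1+t_i)/(1+t_j)$ over all ascents $ji$. This equals (24), because $\prod_r(1+t_{\tau_r})/(1+t_{\tau_{r+1}})=1$ on a ring.

### 6.2 Rules with one exchange per site

Both rules above let a particle advance more than one site in a step. Consider instead any rule with the following two properties.

* Only descents are exchanged, and each site takes part in at most one exchange per step.
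* A descent which shares no site with another descent is exchanged independently, with a probability in $(0,1)$ depending only on its two states.

*For $p\geq2$, the stationary weights of such a rule on large rings are not products of positive, translation invariant factors of bounded range.*

To see this, take one hole, one particle of species 2, and $L-2$ particles of species 1. Let $\pi_n$ be the stationary probability of the cyclic word $0\,1^n\,2\,1^{L-2-n}$.

For $n\leq L-4$ the only descents are $21$ and $10$, and they are disjoint. So $n$ increases by one with some probability $Q_1>0$, and by two with some probability $Q_2>0$. It can decrease only through the exchange $20\to02$, which leads to $n=0$. With $\pi_{-1}=0$, stationarity reads

$$(Q_1+Q_2)\pi_n=Q_1\pi_{n-1}+Q_2\pi_{n-2},\qquad 1\leq n\leq L-4 .$$

It follows that $\pi_n-\pi_{n-1}=\big(-Q_2/(Q_1+Q_2)\big)^n\pi_0\neq0$. Factors of bounded range would make $\pi_n$ constant whenever the hole and the fast particle are far apart, which is a contradiction.

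## 7 Comparison and Concluding Remarks

For $p=1$, (11) is the state found in [4,5,6]. In that case $\Phi(w_c)=(1+\sqrt{1-v})/(1-\sqrt{1-v})$, and (20) gives the known maximal current $(1-\sqrt{1-v})/2$. On the line $\gamma=a$, with $d_i$ proportional to $v_i$, the ordered formulas in (20) and (21) reduce to those of [13].

The phase boundaries and mean densities of the ordered schemes are the discrete-time analogues of those in [10]. The results which go beyond [10,13] are the parallel stationary state and its currents, the limit law (19), the functional (22), and the ring solutions. The three schemes share their phase boundaries, while their currents, densities and correlations differ.

Two restrictions remain. First, the extraction probabilities have the form (2), as in [9,10,13], and independent $\beta_i$ are not treated. Second, parallel updating with overtaking depends on the rule for conflicts. We have solved the open chain for the rule of section 2, and only the ring for the reversal rule. Section 6.2 shows that a solution for rules with one exchange per site would need a different structure even on a ring.
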